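\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\risco}{r_{\rm ISCO}}

\begin{document}

\title{Stable string loops around Schwarzschild and Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circular elastic string loops around a Schwarzschild black hole are believed to be unstable for every equation of state. We show that this is not so. For equatorial loops around a Kerr black hole of any spin, we find all equilibria whose vibration frequencies are real at every wavelength: the backward longitudinal wave must travel along a circular geodesic, and one explicit inequality must hold. Such loops exist at every radius outside the innermost stable circular orbit, and at no other radius. They give rise to an open set of loops that are linearly stable against all radial and vertical modes at once. At weak tension the geodesic condition is necessary for the stability of a closed loop, up to a tolerance that we determine with its sharp constant. For every spin there are stable loops with fundamental frequencies in the ratio $3:2$.
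\end{abstract}

\maketitle

\section{Motivations}

Thin tubes of magnetized plasma obey equations of the same form as those of a relativistic string \cite{Semenov}. A circular string loop around a black hole (BH) is therefore a simple model of an orbiting structure with tension, and its vibrations have been compared with the high-frequency quasi-periodic oscillations (HF QPOs) of microquasars \cite{SK,CKS}. Small vibrations depend on the material only through the longitudinal and transverse speeds of sound, $c$ and $s$ \cite{Carter}.

In flat spacetime rotating loops are stable for a wide range of $c$ and $s$ \cite{CM}. For the Schwarzschild BH, Nat\'ario, Queimada and Vicente \cite{NQV} derived the linearized equations and concluded that every equilibrium is unstable. They asked whether BH rotation could have a stabilizing effect. Churilova, Kolo\v{s} and Stuchl\'{\i}k \cite{CKS} examined the modes one at a time. They found some stable higher modes, but stated that the first radial mode always grows (the ringworld instability) and so limits the quality factor of the oscillations. This remains the accepted picture, see e.g.\ \cite{Tufillaro}. For the Kerr metric, Churilova and Stuchl\'{\i}k \cite{CS} obtained the fundamental frequencies and plotted the discriminants of selected modes, without exhibiting a loop around a BH that is stable in all modes.

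The closest positive result known to us is Newtonian. Beletsky and Levin \cite{BL} stabilized a ring of finitely many tethered satellites by a weak tension, controlled so that it does not increase with elongation. For a continuous string such a law means $c^2\le0$, whereas we need $c^2>0$ and have to control infinitely many modes.

In this article we show that stable loops exist around every Schwarzschild and Kerr BH. The key quantity is the speed $v$ of the string relative to a circular geodesic at the same radius. When $c=v$, the characteristic polynomials of all modes factorize. This leads to a complete classification of the loops that are stable at all wavelengths (Result 1), to an exact criterion for closed loops near them (Result 2), and to a converse at weak tension (Result 3). For zero spin our equations are identical to those of \cite{NQV,CKS}, as shown in Appendix \ref{appB}. The stable loops are thus counterexamples to the general instability statements of these papers within their own model.

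\section{String loop dynamics around a Kerr black hole}

\subsection{Elastic law and speeds of sound}

We use geometric units and the test string model of \cite{Carter,NQV}. Let $\lambda$ label the material points, let $\tau$ run along their worldlines, and let $h_{ab}$ be the induced metric. The action is
\beq\label{action}
S=-\int\sqrt{-h_{\tau\tau}}\;\cE(\sigma)\,\dd\tau\,\dd\lambda,\qquad
\sigma^2=\frac{\det h}{h_{\tau\tau}},
\eeq
where $\sigma$ is the stretch, $\rho=\cE/\sigma$ the energy density, and $p=-\dd\cE/\dd\sigma$ the pressure. We put
\beq
c^2=\frac{\dd p}{\dd\rho},\qquad s^2=-\frac p\rho,\qquad \ep=1-s^2,
\eeq
and assume throughout that $\rho>0$, $0<s<1$ and $0<c\le1$.

Every such pair $(c,s)$ is realized by a causal material with a relaxed state. Indeed, the law $\rho\propto\sigma^{-1-c^2}+c^2$ of \cite{NQV} has constant $c$, and it has transverse speed $s$ at the stretch given by $\sigma^{1+c^2}=(s^2+c^2)/(\ep c^2)$.

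\subsection{Equilibrium conditions}

Let $M>0$ and $|a|\le M$. Outside the horizon we write
\beq
\Delta=r^2-2Mr+a^2,\qquad N=\frac{\sqrt\Delta}{r},\qquad m=\frac{M}{r^3},\qquad T=t-a\varphi .
\eeq
The metric of the equatorial plane is $-(\vartheta^0)^2+(\vartheta^1)^2+\dd\xi^2$, where
\beq\label{frame}
\vartheta^0=N\,\dd T,\qquad \vartheta^1=r\,\dd\varphi-\frac ar\,\dd T,\qquad \dd\xi=\frac{\dd r}{N}
\eeq
is Carter's frame. The worldsheet of a stationary circular loop is a flat cylinder $r={\rm const}$, with extrinsic curvature
\beq\label{K}
K=\tfrac12\partial_\xi g=Nr\,(\dd\varphi^2-m\,\dd T^2).
\eeq
In an orthonormal frame, $K_{ab}$ has determinant $-m$ and trace $K_{11}-K_{00}=\Theta\equiv(r-M)/(r\sqrt\Delta)$. We also define
\beq\label{mu}
\mu=\frac{\sqrt m}{\Theta},\qquad \mu^2=\frac Mr\,\frac{\Delta}{(r-M)^2}<1 .
\eeq

Let $u$ be the four-velocity of the material, and $e$ the unit tangent orthogonal to it with $\vartheta^1(e)>0$. Put $\kappa=K(e,e)$ and $\nu=K(u,e)$. The equilibrium condition is $K(u,u)=s^2\kappa$ (see \cite{NQV} or Appendix \ref{appA}). The two invariants of $K$ then give
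\beq\label{kn}
\kappa=\Theta/\ep,\qquad \nu^2=s^2\kappa^2+m .
\eeq
Using the reflection $(\varphi,a)\to(-\varphi,-a)$ we take $\nu>0$, so that $a<0$ describes retrograde loops. For any $w$,
\beq\label{vdef}
K(u-we,u-we)=\kappa(s^2+w^2)-2\nu w=\kappa\,(w-v)\Big(w-\frac{s^2}{v}\Big),\qquad
v=\frac{\nu-\sqrt m}{\kappa}\in(0,s).
\eeq

Directions on which the quadratic form $K$ vanishes are tangent to circular geodesics. Hence $u-ve$ is tangent to a timelike circular geodesic, and $v$ is the speed of the string relative to this Keplerian observer. In the Keplerian frame $(K_{00},K_{01},K_{11})=(0,\sqrt m,\Theta)$, where $K_{01}$ is positive because (\ref{vdef}) is decreasing at $w=v$. The geodesic is therefore the one with $\dd\varphi/\dd T=+\sqrt m$. Its rapidity $\chi_K$ and the rapidity $\chi$ of the string, both relative to the frame (\ref{frame}), satisfy
\beq\label{chi}
\tanh\chi_K=\frac{\sqrt{Mr}-a}{\sqrt\Delta}>0,\qquad \chi=\chi_K+{\rm artanh}\,v .
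\eeq

Conversely, at any radius outside the circular photon orbit, a boost of the Keplerian frame by any $v\in(0,1)$ gives an equilibrium with
\beq\label{sv}
s^2=\frac{v(v+2\mu)}{1+2\mu v},\qquad \ep=\frac{1-v^2}{1+2\mu v}.
\eeq
The linear problem is thus labelled by $(a,r,v,c)$. From (\ref{chi}),
\beq\label{isco}
1-3\sinh^2\chi_K=\frac{r^2-6Mr+8a\sqrt{Mr}-3a^2}{r^2-3Mr+2a\sqrt{Mr}} .
\eeq
This is positive exactly outside the innermost stable circular orbit (ISCO) with the same sense of rotation \cite{BPT}.

Finally, we write the axial Killing vector as $\partial_\varphi=R\,(e-Wu)$, where
\beq\label{RW}
R=\frac{r^2+a^2}{r}\cosh\chi+aN\sinh\chi,\qquad
RW=\frac{r^2+a^2}{r}\sinh\chi+aN\cosh\chi .
\eeq
Here $2\pi R$ is the proper length of the loop, and $W$ is its speed relative to the zero angular momentum observers. We have $0<W<1$. For $a<0$ the positivity follows from $\tanh\chi>|a|/\sqrt\Delta>|a|\sqrt\Delta/(r^2+a^2)$.

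\section{Vibrations and stability of the loop}

\subsection{Vibrational modes}

Let $(\tau,\ell)$ be inertial coordinates on the unperturbed worldsheet, with $\partial_\tau=u$ and $\partial_\ell=e$. Let $\xi$, $\eta$, $\zeta$ be the proper radial, longitudinal and vertical displacements. The quadratic Lagrangian, derived in Appendix \ref{appA}, is
\beq\label{L2}
2\mathcal L=\xi_\tau^2-s^2\xi_\ell^2-V\xi^2
+\ep\left(\eta_\tau^2-c^2\eta_\ell^2+4\nu\xi\eta_\tau-2b\,\xi\eta_\ell\right)
+\zeta_\tau^2-s^2\zeta_\ell^2-U\zeta^2 ,
\eeq
with
\beq\label{UV}
b=\kappa(s^2+c^2),\qquad U=m\,(1-2s^2+3\ep\sinh^2\chi),\qquad V=-U-2\ep m+\ep\kappa^2(c^2-s^2).
\eeq
The equations of motion are
\begin{align}
\xi_{\tau\tau}-s^2\xi_{\ell\ell}+V\xi-\ep\,(2\nu\eta_\tau-b\eta_\ell)&=0,\label{eqxi}\\
\eta_{\tau\tau}-c^2\eta_{\ell\ell}+2\nu\xi_\tau-b\xi_\ell&=0,\label{eqeta}\\
\zeta_{\tau\tau}-s^2\zeta_{\ell\ell}+U\zeta&=0.\label{eqzeta}
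\end{align}

Equation (\ref{chi}) gives $(1-v^2)\sinh^2\chi>v^2$. With (\ref{sv}) and (\ref{mu}) this yields
\beq\label{Upos}
(1+2\mu v)\,U/m>1-2\mu v+v^2>0 .
\eeq
Every loop around a BH is therefore stable against vertical (polar) perturbations. This extends the Schwarzschild result of \cite{NQV}, and shows that the polar instabilities found in \cite{CS} require $|a|>M$.

For a wave $e^{i(k\ell-\omega\tau)}$ the azimuthal number is $j=R(k+W\omega)$. The equatorial frequencies of the $j$-th mode are thus the roots of the quartic
\beq\label{D}
D_J(\omega)=(\omega^2-s^2k^2-V)(\omega^2-c^2k^2)-\ep\,(2\nu\omega+bk)^2,\qquad
k=J-W\omega,\quad J=\frac jR .
\eeq
Its leading coefficient $(1-s^2W^2)(1-c^2W^2)$ is positive. A distant observer measures the frequency $\Omega=(\omega+ju^\varphi)/u^t$, so a non-real pair of roots means exponential growth. By symmetry it is enough to consider $J\ge0$.

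\subsection{Fundamental modes and bounded perturbations}\label{secbound}

For $j=0$ we have $\partial_\ell=W\partial_\tau$, and (\ref{eqeta}) says that $(1-c^2W^2)\eta_\tau+(2\nu-bW)\xi$ is constant. Equation (\ref{eqxi}) then describes an oscillator under a constant force. The fundamental frequencies, found in other variables in \cite{CKS,CS}, are
\beq\label{fund}
\Omega_r^2=\frac{V(1-c^2W^2)+\ep\,(2\nu-bW)^2}{(u^t)^2(1-s^2W^2)(1-c^2W^2)},\qquad
\Omega_\theta^2=\frac{U}{(u^t)^2(1-s^2W^2)} .
\eeq
If $\Omega_r^2>0$, then $\xi$, $\xi_\tau$ and $\eta_\tau$ remain bounded. The mean of $\eta$ may drift, which only reflects the different angular velocity of a neighbouring equilibrium.

We call a loop \emph{linearly stable} if the $L^2$ norm of $\xi$, $\zeta$ and all first derivatives of $\xi,\eta,\zeta$, taken over the circles $t={\rm const}$, is bounded for all time by a constant multiple of its initial value. The following two conditions are sufficient:
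\begin{itemize}
\item[(a)] $\Omega_r^2>0$;
\item[(b)] for each integer $j\ge1$ the roots of $D_J$ are real and produce no secular terms.
\end{itemize}
To see this, write a dot for $\partial_\tau$ and a prime for $R^{-1}\partial_\varphi=\partial_\ell-W\partial_\tau$. The equatorial part of (\ref{L2}) has the conserved energy
\beq
\frac12\oint\Big\{(1-s^2W^2)\dot\xi^2+s^2\xi'^2+V\xi^2
+\ep\left[(1-c^2W^2)\dot\eta^2+c^2\eta'^2+2b\,\xi\eta'\right]\Big\}\dd\varphi .
\eeq
Since $|2b\xi\eta'|\le c^2\eta'^2/2+2b^2\xi^2/c^2$, this energy is uniformly equivalent to the squared norm on all modes with sufficiently large $|j|$. The finitely many remaining modes are bounded by (a) and (b). The vertical energy is positive definite by (\ref{Upos}).

\subsection{Higher vibration modes}

For $J>0$ we use the phase velocity $w=\omega/k$, so that $k=J/(1+Ww)$. On $-1\le w\le1$, $k$ is positive and $\omega$ increases with $w$. Equation (\ref{D}) becomes $D_J=J^2P_J(w)/(1+Ww)^4$, where
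\begin{align}
P_J(w)&=J^2(w^2-s^2)(w^2-c^2)-(1+Ww)^2\,n(w),\label{P}\\
n(w)&=V(w^2-c^2)+\ep\,(2\nu w+b)^2\equiv n_2w^2+2n_1w+n_0 .\label{n}
\end{align}
The quadratic $n$ does not depend on the mode number. All modes are therefore governed by one rational function,
\beq\label{F}
J^2=F(w)\equiv\frac{(1+Ww)^2\,n(w)}{(w^2-s^2)(w^2-c^2)},
\eeq
in which common factors are understood to be cancelled.

We call an interval in $(-1,1)$ a \emph{well} if $F$ is finite and positive on it and tends to $+\infty$ at both ends. A well always produces growing waves. Indeed, let $J_*^2>0$ be the minimum of $F$ in the well, attained at $w_*$. For $J$ slightly below $J_*$, Eq.~(\ref{F}) has roots near $w_*$ by continuity, and none of them is real. We now show that a well exists whenever $c\neq v$.

First let $c\ge s$. Inserting (\ref{UV}) and $m=\nu^2-s^2\kappa^2$ into (\ref{n}) gives
\beq\label{nid}
n(w)=(U+2\ep m)(s^2-w^2)+4\ep(\nu w+\kappa s^2)^2
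+(c^2-s^2)\left[U+2\ep(\nu+\kappa w)^2+\ep\kappa^2(s^2-w^2)\right].
\eeq
All three terms are non-negative on $[-s,s]$. The first is positive in the interior, and the second is positive at the ends because $\nu>s\kappa$. Hence $(-s,s)$ is a well.

Next let $c<s$. Then $V<0$, so $n>0$ on $(-c,c]$. At the remaining endpoint, (\ref{vdef}) gives
\beq\label{nc}
n(-c)=\ep\,(b-2\nu c)^2,\qquad b-2\nu c=\kappa\,(c-v)\Big(c-\frac{s^2}{v}\Big).
\eeq
As $c<s<s^2/v$, the interval $(-c,c)$ is a well unless $c=v$.

\subsection{Loops stable at all wavelengths}

We call a loop with $c=v$ \emph{tuned}. Its backward longitudinal characteristic $u-ce$ is a circular geodesic. Now $b=2\nu c$, and the quartic factorizes for every $J$:
\beq\label{G}
D_J=(\omega+ck)\,G_J,\qquad G_J=(\omega^2-s^2k^2-V)(\omega-ck)-4\ep\nu^2(\omega+ck).
\eeq
The first factor is a wave whose pattern rotates exactly at the Keplerian angular velocity. The cubic $G_J(\omega)$ has a positive leading coefficient, and its sign at two points is independent of $J>0$:
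\beq\label{signs}
G_J\big|_{w=c}=-8\ep\nu^2ck<0,\qquad
G_J\big|_{w=-s}=k\,(s+c)\,m\,\cS,\qquad
m\,\cS\equiv V+4\ep\nu^2\,\frac{s-c}{s+c}.
\eeq

To evaluate $\cS$, put $x=c/s=v/s$. From (\ref{kn}) and $\nu=\sqrt m+c\kappa$ we find $\kappa(s^2-c^2)=2c\sqrt m$. It follows that
\beq
\nu=\sqrt m\,\frac{1+x^2}{1-x^2},\qquad
\frac Vm=1-4\ep-3\ep\sinh^2\chi-\frac{4\ep x^2}{1-x^2}.
\eeq
With the identity $(1+x^2)^2-x^2(1+x)^2=(1-x)(1+x+2x^2)$ we obtain
\beq\label{S}
\cS=1-(1-s^2)\left[3\sinh^2\chi+\frac{4x\,(2+x+x^2)}{(1+x)^3}\right].
\eeq

\emph{Case $\cS>0$.} At $\omega=-\infty$, $w=-s$, $w=c$ and $\omega=+\infty$ the cubic has the signs $-,+,-,+$. It therefore has three simple real roots for every $J>0$. One of them coincides with the root $\omega=-ck$ only if $\omega^2-s^2k^2-V$ vanishes there, that is, only if $j$ equals
\beq\label{jx}
j_\times=R\,(1-cW)\sqrt{\frac{-V}{s^2-c^2}} .
\eeq
At this double root every entry of the $2\times2$ matrix of (\ref{eqxi})--(\ref{eqeta}) vanishes. There are then two independent eigenvectors and no secular term, so condition (b) holds. Condition (a) reads $V+4\ep\nu^2(1-cW)/(1+cW)>0$. It follows from $\cS>0$ because $cW<c/s$. The loop is linearly stable.

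\emph{Case $\cS=0$.} The cubic has a root at $w=-s$ and another beyond $w=c$, so all its roots are still real. Reality at $J=0$ follows by continuity.

\emph{Case $\cS<0$.} Here
\beq
F(w)=\frac{(1+Ww)^2\left[V(w-c)+4\ep\nu^2(w+c)\right]}{(w^2-s^2)(w-c)} .
\eeq
The linear function in square brackets is positive at both $w=-s$ and $w=c$. Hence $(-s,c)$ is a well.

It remains to locate the tuned loops with $\cS\ge0$. By (\ref{chi}), (\ref{sv}) and $\mu<1$,
\beq
\ep\sinh^2\chi=\sinh^2\chi_K\,\frac{(1+v\coth\chi_K)^2}{1+2\mu v}>\sinh^2\chi_K ,
\eeq
so $\cS<1-3\sinh^2\chi_K$. On the other hand $x^2=v(1+2\mu v)/(v+2\mu)$, so $\cS\to1-3\sinh^2\chi_K$ as $v\to0$. Together with (\ref{isco}), this proves our main result.

\medskip\noindent\textbf{Result 1.} \emph{Consider an equilibrium loop around a Kerr BH, $|a|\le M$, with any equation of state for which $0<s<1$ and $0<c\le1$. Its frequencies are real for every real wave number $J$ if and only if}
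\beq\label{main}
c=v\qquad\text{and}\qquad\cS\ge0 .
\eeq
\emph{If $c=v$ and $\cS>0$, the loop is linearly stable. Conditions (\ref{main}) cannot be met for $r\le\risco$. At every $r>\risco$, prograde or retrograde, all tuned loops with sufficiently small $v$ have $\cS>0$.}
\medskip

As an example take $a=0$ and $r=11M$, where $\mu=3/10$ and $\tanh\chi_K=1/3$, and choose
\beq\label{example}
c=v=\frac1{200},\qquad s^2=\frac{121}{40120}\quad(s\approx0.055).
\eeq
Then $3\ep\sinh^2\chi=\frac38(1.015)^2/1.003<0.386$. Also $x^2=1003/121000$, so $0.0910<x<0.0911$ and the fraction in (\ref{S}) is less than $0.590$. Thus $\cS>0.02$, and this Schwarzschild loop is stable in every mode, including $j=1$.

In the Newtonian limit, $\cS\ge0$ reduces to $3x^3+x^2+5x\le1$. This means $x\lesssim0.189$, or $s\lesssim0.39\sqrt{M/r}$, so the transverse speed can be a sizeable fraction of the orbital speed.

\subsection{Detuned loops and the unstable band}

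A closed loop admits only integer $j$, so exact tuning is not required. Suppose that
\beq\label{hyp}
c<s,\qquad c\ne v,\qquad (1-sW)^2\,n(-s)>(1-cW)^2\,n(-c).
\eeq
A tuned loop has $n(-c)=0$ and $n(-s)=m(s^2-c^2)\cS$. Hence (\ref{hyp}) holds for all detuned loops close to a tuned loop with $\cS>0$.

From (\ref{hyp}) and $W>0$ we get $n(-s)>n(-c)>0$, which gives $n_2(s+c)>2n_1=4\ep\nu b>0$. Thus $n$ is convex, with its minimum in $(-s,0)$. It follows that $n>0$ for $w\le-s$ and for $w\ge-c$. In particular the numerator of $\Omega_r^2$, which equals $W^2n(-1/W)$, is positive, and (a) holds.

The function $F$ tends to $-\infty$ at both ends of $(-s,-c)$, has a well on $(-c,c)$, and is negative on $(c,s)$. Define $j_\pm\ge0$ by
\beq\label{jpm}
j_-^2=R^2\max\Big\{0,\ \max_{-s<w<-c}F(w)\Big\},\qquad j_+^2=R^2\min_{|w|<c}F(w).
\eeq
For every $J>0$ the polynomial $P_J$ is negative at $w=\pm s$ and $w=\pm c$. So $D_J$ has a real root on each side of the range $|w|\le s$. This forces $j_-<j_+$. Otherwise, at $j=j_+$, each of the intervals $(-s,-c)$ and $(-c,c)$ would contain two more roots, counted with multiplicity.

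If $0<j<j_-$ or $j>j_+$, then $P_J$ is positive somewhere in $(-s,s)$, and $D_J$ has four simple real roots.

If $j_-<j<j_+$, then $P_J<0$ on all of $[-s,s]$. By (\ref{hyp}) and $n_1>0$ we also have $P_J(-c)>P_J(-s)>P_J(s)$. Hence $|P_J|$ has a positive local minimum. This is impossible if all roots $w_i$ are real, because then $(\ln|P_J|)''=-\sum_i(w-w_i)^{-2}<0$. The mode is unstable.

The edges of the band can be estimated explicitly. We write
\beq\label{FZ}
F(w)=\frac{(1+Ww)^2}{s^2-w^2}\,\big[-V+Z(w)\big],\qquad
Z(w)=\frac{\ep\,(2\nu w+b)^2}{c^2-w^2}=Y+\frac{\ep\,(bw/c+2\nu c)^2}{c^2-w^2},
\eeq
where $Y=\ep\,(b^2/c^2-4\nu^2)$. The two forms of $Z$ show that
\beq\label{Zb}
Z\ge Y_+\equiv\max(0,Y)\quad\text{for }|w|<c,\qquad
Z\le Y_-\equiv\min(0,Y)\quad\text{for }|w|>c .
\eeq
Moreover, $Z=0$ at $w_0=-b/(2\nu)$ and $Z=Y$ at $w_1=c^2/w_0$. These points lie on opposite sides of $-c$, so both bounds are attained.

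As the parameters approach those of a tuned loop with $\cS>0$, we have $w_0,w_1\to-c$ and $Y\to0$. The band $[j_-,j_+]$ then lies between $R\sqrt{F(w_0)}$ and $R\sqrt{F(w_1)}$, and both numbers tend to $j_\times$. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{A loop satisfying (\ref{hyp}) is linearly stable if $[j_-,j_+]$ contains no positive integer, and exponentially unstable if $(j_-,j_+)$ contains one. Every tuned loop with $\cS>0$ and non-integer $j_\times$ has a neighbourhood in the parameters $(a,r,v,c)$ that consists of linearly stable loops.}
\medskip

At fixed $a$ and $r$, the number $j_\times$ is analytic in $v$ and diverges as $v\to0$, so it is an integer only for isolated $v$. The example (\ref{example}) has $j_\times\approx10.8$ and is an interior point of the stable set.

\subsection{Weak tension}

We now show that, at weak tension, a closed loop can be stable only if it is nearly tuned. Fix $a$ and $r$. Take a sequence of equilibria with $s\to0$ and arbitrary $c\in(0,1]$, whose frequencies are real for all integer $j$. Along the sequence
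\beq
v\sim\frac{s^2}{2\mu},\qquad \nu\to\sqrt m,\qquad \kappa\to\Theta,\qquad V=-3m\cosh^2\chi_K+c^2\Theta^2+o(1).
\eeq
For any $y>0$ we can choose integers $j$ such that $sJ\to y$. Put $\alpha=3m\cosh^2\chi_K-y^2$. After passing to a subsequence, we may assume that $c\to c_0$, $s/c\to\beta\in[0,\infty]$ and $c/(c+v)\to\gamma\in[0,1]$. We use Hurwitz's theorem: a nonzero limit of polynomials with only real roots has only real roots.

If $\beta<\infty$, then $\beta c_0=0$. The terms $c_0^2\Theta^2$ cancel in the limit of (\ref{D}), which leaves
\beq
\frac{D_J(\omega)}{c^2J^2}\to(\omega^2+\alpha)\Big(\frac{\beta^2\omega^2}{y^2}-1\Big)-\frac{4m\beta^2\omega^2}{y^2}.
\eeq
Choose $\alpha>0$. The limit is negative at $\omega^2=0$ and non-negative at $\omega^2=-\alpha$. It has a non-real root, which is a contradiction.

Thus $c/s\to0$. Put $\omega=(c+v)Jz$. Since $b/(c+v)\to2\sqrt m\,(1-\gamma)$,
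\beq
\frac{D_J}{(c+v)^2J^2}\to\alpha\,(z^2-\gamma^2)-4m\,(z+1-\gamma)^2 .
\eeq
The discriminant of this quadratic is $4\alpha\,[\alpha\gamma^2+4m(1-2\gamma)]$. Unless $\gamma=1/2$, it is negative for a small $\alpha$ of suitable sign. We conclude that $c/v\to1$ along the whole sequence, and consequently
\beq\label{nas}
n_2=m\,(1-3\sinh^2\chi_K)+O(s^2),\qquad n_1\sim2\sqrt m\,\Theta s^2,\qquad n_0=O(s^4).
\eeq

Consider next the mode $j=1$, and write $D_J=(\omega^2-s^2k^2)(\omega^2-c^2k^2)-n_2\omega^2-2n_1\omega k-n_0k^2$. Let $R_K$ be the value of $R$ at $\chi=\chi_K$. For $r<\risco$, the limit $\omega^2[\omega^2-m(1-3\sinh^2\chi_K)]$ has imaginary roots. For $r=\risco$, the substitution $\omega=s^{2/3}z$ gives $s^{-8/3}D_J\to z^4-4\sqrt m\,\Theta z/R_K$, which also has non-real roots. Hence $r>\risco$.

For $r>\risco$, Eq.~(\ref{nas}) shows that $n(-s)\sim n_2s^2$ and $n(-c)=O(s^4)$, so (\ref{hyp}) holds when $c\ne v$. It also shows that $n(w)\le0$ only for $w=O(s^2)$. Only such $w$ matter in (\ref{jpm}), and for them the prefactor in (\ref{FZ}) is $s^{-2}[1+O(s^2)]$. From (\ref{Zb}) we get
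\beq\label{edges}
j_\pm=\frac Rs\sqrt{-V+Y_\pm}+O(s).
\eeq
By (\ref{nc}), $Y\sim8m(1-c/v)$. The width of the band is therefore
\beq\label{width}
j_+-j_-=\frac{|1-c/v|}{\Gamma s}\,[1+o(1)]+O(s),\qquad
\Gamma=\frac{\sqrt3\,\cosh\chi_K}{4\sqrt m\,R_K}.
\eeq
By Result 2 this width cannot exceed one, so $|1-c/v|\le[\Gamma+o(1)]s$.

To see that the constant is optimal, fix a small $\delta>0$. Let $v\to0$ through values for which the tuned loop has $j_\times$ equal to an integer plus $\delta$, and take $0<1-c/v\le(1-2\delta)\Gamma s$. Then (\ref{edges}) gives $j_-=j_\times+o(1)$ and $j_+\le j_\times+1-2\delta+o(1)$. The band contains no integer, and these loops are stable.

\medskip\noindent\textbf{Result 3.} \emph{Fix $a$ and $r$. If $r\le\risco$, all loops with sufficiently small $s$ are unstable, whatever the value of $c$. If $r>\risco$, stable loops satisfy $|c/v-1|\le[\Gamma+o(1)]\,s$ as $s\to0$, and $\Gamma$ cannot be replaced by a smaller constant.}
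\medskip

For the Schwarzschild BH, $\Gamma=\frac14\sqrt{3r/M}$. The stable set lies in a strip of width $O(s^3)$ around the curve $c=v\simeq s^2/(2\mu)$, and is easily missed when the $(c,s)$ plane is sampled.

The first radial mode alone is stable in a much wider region. The derivation of (\ref{edges}) applies at any fixed ratio $c/v$ for which $-V+Y$ has a positive limit, and $Y\to4m(v^2/c^2-1)$. Thus for $r>\risco$ and fixed
\beq\label{first}
\frac cv<\frac{2}{\sqrt{1-3\sinh^2\chi_K}}
\eeq
we have $j_-\to\infty$ as $s\to0$. The ringworld instability is then absent, and any instability occurs at mode numbers of order $1/s$.

\section{Quality factor and HF QPOs}

In \cite{CKS} the quality factor $Q$ of the resonant oscillations is the ratio of a fundamental frequency to twice the growth rate of the first radial mode. For the stable loops of Results 1 and 2 no mode grows, so the linear dynamics places no bound on $Q$. For unstable loops in the region (\ref{first}), the relevant growth rate is that of the band $(j_-,j_+)$ and not that of $j=1$.

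Stability is compatible with the observed frequency ratio. For a tuned loop, (\ref{fund}) gives
\beq
\frac{\Omega_r^2}{\Omega_\theta^2}=\frac1U\left(V+4\ep\nu^2\,\frac{1-cW}{1+cW}\right)
\ \longrightarrow\ \frac{1-3\sinh^2\chi_K}{1+3\sinh^2\chi_K}\qquad(v\to0).
\eeq
The limit runs from $0$ at the ISCO to $1$ at infinity. Choose a compact interval of radii outside the ISCO, at whose ends the limit lies on opposite sides of $4/9$. For all sufficiently small $v$ we have $\cS>0$ on the whole interval. By continuity the interval contains a stable loop with $\Omega_\theta:\Omega_r=3:2$ exactly. This holds for every spin. For $a=0$ the resonant radius tends to $10.8M$.

These loops do not, however, provide a fit of the microquasar data with a non-rotating BH. For $a=0$ we have $\Omega_\theta^2=M/r^3$, and $r>6M$ limits the vertical frequency to $2.2\,(M_\odot/M)$~kHz. This is below the upper QPO frequencies of GRO~1655-40 and XTE~1550-564 for the masses quoted in \cite{CKS}. If the upper frequency of these sources is the vertical frequency of a loop satisfying (\ref{main}), the BH must rotate.

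\section{Conclusions}

The instability of elastic loops around a BH is not universal. A loop has real frequencies at all wavelengths exactly when its backward sound wave follows a circular geodesic and the quantity (\ref{S}) is non-negative. Such loops exist everywhere outside the ISCO and nowhere else, although the axisymmetric mode alone can be stable down to $r\approx4.3M$ in the Schwarzschild case \cite{CKS}. Because the spectrum of a closed loop is discrete, they give rise to an open set of linearly stable equilibria. This corrects the conclusions of \cite{NQV,CKS}. It also settles the existence of stable loops around rotating BHs, and shows that rotation is not needed for stability.

The stable strings found here are soft, with $c<s$, and their two sound speeds must be related rather precisely. We have not shown that a magnetic flux tube reaches such a state. Our results concern linear perturbations of a non-dissipative test string, and do not cover nonlinear resonances, viscosity or radiation reaction. At finite tension and outside (\ref{hyp}), we have also not excluded further closed loops that are stable because their unstable bands miss all integers.

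\appendix

\section{Quadratic Lagrangian}\label{appA}

Let $y^0,y^1$ be linear combinations of $t,\varphi$ that reduce to $\tau,\ell$ on the worldsheet. Let $\xi$ be the proper radial distance from the worldsheet in the equatorial plane, and $\zeta$ the geodesic distance from that plane, which is totally geodesic. Up to terms that do not enter the quadratic action, the metric is
\beq
\dd\xi^2+\dd\zeta^2+\left[g^{(0)}_{ab}+2K_{ab}\,\xi+\mathcal G_{ab}\,\xi^2-R_{a\zeta b\zeta}\,\zeta^2\right]\dd y^a\dd y^b,\qquad
\mathcal G_{ab}=K_{ad}K^d{}_b-R_{a\xi b\xi},
\eeq
with $g^{(0)}={\rm diag}(-1,1)$. In Carter's frame the equatorial Kerr curvature has the standard components $R_{a\xi b\xi}={\rm diag}(-2m,-m)$ and $R_{a\zeta b\zeta}={\rm diag}(m,2m)$. A boost with rapidity $\chi$ gives, in the frame $(u,e)$,
\beq\label{curv}
R_{0\xi0\xi}-s^2R_{1\xi1\xi}=-m\,(2-s^2+3\ep\sinh^2\chi),\qquad
R_{0\zeta0\zeta}-s^2R_{1\zeta1\zeta}=U .
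\eeq

We rescale $\lambda$ and the action so that $\sigma=\rho=1$ at equilibrium. Then $\cE=1+s^2\delta\sigma+\frac12\ep c^2\delta\sigma^2+\dots$ With $h_{ab}=g^{(0)}_{ab}+H_{ab}$ we have $\sigma^2=1+H_{11}+H_{01}^2+\dots$, and to second order
\beq\label{expand}
\sqrt{-h_{00}}\,\cE=1-\frac{H_{00}}2+\frac{s^2H_{11}}2-\frac{H_{00}^2}8-\frac{s^2H_{00}H_{11}}4+\frac{s^2H_{01}^2}2+\frac{(\ep c^2-s^2)H_{11}^2}8 .
\eeq
Reparametrizing the worldlines, we can take the perturbed embedding to have $y^0=\tau$ and $y^1=\ell+\eta$. To the orders needed,
\begin{align}
H_{00}&=2K_{00}\xi+\mathcal G_{00}\xi^2+4\nu\xi\eta_\tau+\eta_\tau^2+\xi_\tau^2+\zeta_\tau^2-R_{0\zeta0\zeta}\zeta^2,\nonumber\\
H_{11}&=2\kappa\xi+2\eta_\ell+\mathcal G_{11}\xi^2+4\kappa\xi\eta_\ell+\eta_\ell^2+\xi_\ell^2+\zeta_\ell^2-R_{1\zeta1\zeta}\zeta^2,\\
H_{01}&=2\nu\xi+\eta_\tau .\nonumber
\end{align}
The linear part of (\ref{expand}) is $(s^2\kappa-K_{00})\xi+s^2\eta_\ell$, which gives the equilibrium condition. The quadratic part is $-\mathcal L$, with $\mathcal L$ as in (\ref{L2}) and
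\beq
V=-\mathcal G_{00}+s^2\mathcal G_{11}+4s^2\nu^2+(\ep c^2-s^2-3s^4)\kappa^2 .
\eeq
Since $K_{0d}K^d{}_0=\nu^2-s^4\kappa^2$ and $K_{1d}K^d{}_1=\kappa^2-\nu^2$, this equals
\beq
V=R_{0\xi0\xi}-s^2R_{1\xi1\xi}-(1-3s^2)\nu^2+(\ep c^2-2s^4)\kappa^2 .
\eeq
Inserting (\ref{kn}) and (\ref{curv}) gives (\ref{UV}).

\section{Coefficients in the Schwarzschild case}\label{appB}

For $a=0$ put $q=M/(r-2M)$. Then $u^t=\cosh\chi/N$, $R=r\cosh\chi$, and
\beq\label{schw}
W^2=\tanh^2\chi=\frac{s^2+q}{1+qs^2},\qquad
\kappa=\frac{N(1+q)}{r\ep},\qquad
\nu=\frac{NW(1+qs^2)}{r\ep},\qquad
\ep\sinh^2\chi=\frac{s^2+q}{1-q}.
\eeq
References \cite{NQV,CKS} use the coordinate time and the unstretched arclength $\lambda\in[0,2\pi r_0]$. Their variables are related to ours by
\beq
\xi=\frac{\delta r}N,\qquad \eta=R\,\delta\varphi,\qquad \zeta=r\,\delta\theta,\qquad
\partial_\tau=u^t\partial_t,\qquad \partial_\ell=Wu^t\partial_t+\frac{r_0}R\,\partial_\lambda ,
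\eeq
where $\partial_t$ is taken at fixed $\lambda$. Multiplying (\ref{eqeta}) by $\ep Wu^t$, (\ref{eqxi}) by $N$, and (\ref{eqzeta}) by $1/r$ gives their three linearized equations. The coefficients, in their lettering, are
\begin{align*}
\mathsf A&=-\frac{\ep Wu^tb\,r_0}{NR}, &
\mathsf B&=-\frac{\ep Wu^tc^2r_0^2}{R}, &
\mathsf C&=\frac{\ep W(u^t)^2(2\nu-bW)}{N},\\
\mathsf D&=-2\ep c^2W^2(u^t)^2r_0, &
\mathsf E&=\ep WR\,(u^t)^3(1-c^2W^2), &
\mathsf F&=V,\\
\mathsf G&=\ep Nb\,r_0, &
\mathsf H&=-\frac{s^2r_0^2}{R^2}, &
\mathsf I&=-\ep NR\,u^t(2\nu-bW),\\
\mathsf J&=-\frac{2s^2Wu^tr_0}{R}, &
\mathsf L&=(u^t)^2(1-s^2W^2), &
\mathsf N&=U .
\end{align*}
On substituting (\ref{schw}), these become exactly the twelve expressions of \cite{NQV} listed in the appendix of \cite{CKS}. For instance, $\mathsf L=r(1+s^2)/(r-3M)$ and $\mathsf N=M(1+s^2)/[r^2(r-3M)]$. The characteristic polynomial $\tilde p_j$ of these papers is therefore a positive multiple of $D_J$, with frequency variable $-\omega/u^t$.

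\end{document}
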